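# Universal Optimality of the Ordered State of Dipolar Spin Ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of dipolar spin ice find twelve ordered states with wavevector $(0,0,2\pi/a)$ at low temperature. We prove that these states are selected by a whole class of interactions. Let the Ising moments of the pyrochlore lattice interact as dipoles built from a force law $rf(r)$, where $f$ is any completely monotone function of $r^2$ that vanishes at infinity. This includes the dipolar interaction, every decaying power $f$, Yukawa screening at any length, and Gaussians of any width. For zero or ferromagnetic exchange, the twelve states are the only ground states among all Ising configurations, and the excess energy bounds the number of local defects. The result extends to the antiferromagnetic exchange of Dy₂Ti₂O₇ and Ho₂Ti₂O₇.

---

In the pyrochlore magnets Ho₂Ti₂O₇ and Dy₂Ti₂O₇, two Ising moments point into each tetrahedron and two point out at low temperature [1]. These ice rules leave an extensive entropy. The dipolar spin ice model accounts for this behavior with nearest neighbor exchange and the full dipole–dipole interaction [2]. Melko, den Hertog and Gingras found by loop Monte Carlo simulation that the model releases this entropy near 0.18 K, in a first order transition to one of twelve states with ${\bf q}=(0,0,2\pi/a)$ [3]. We call these the *ordered states*.

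Their selection is delicate. The dipolar interaction is close to one for which all ice states are degenerate [4], and the remainder gives a weak dispersion whose minimum has been located numerically [5,6]. McClarty *et al.* [6] identified the ground states from this minimum by the Luttinger–Tisza method. They also found that a second neighbor exchange of about $0.06D$ moves it. These results concern the $1/r^3$ law and rest on numerical Ewald sums.

We show here that the ordered states are *universally optimal* in the sense of Cohn and Kumar [7]: they minimize the energy for every Gaussian, and so for every positive mixture of Gaussians. Results of this kind are known for point configurations [7] and for charges on certain Bravais lattices [8]. We know of none for spin ice. For narrow Gaussians we use linear inequalities between correlations, in the manner of Kanamori [9]. For wide ones we use a tangent minorant, as in Ref. [7]. Every number below is an evaluation of an elementary function.

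Choose units with $a=8$, and let
$${\bf e}_0=(1,1,1),\quad {\bf e}_1=(1,-1,-1),\quad {\bf e}_2=(-1,1,-1),\quad {\bf e}_3=(-1,-1,1).$$
The sites are ${\bf R}+{\bf e}_\mu$, with ${\bf R}$ in the FCC lattice generated by $(4,4,0)$ and its permutations. Site $i$ carries the moment $\sigma_i{\bf e}_i$, with $\sigma_i=\pm1$. Configurations are periodic over $L^3$ cubic cells, containing $N=16L^3$ spins. No ice rule is imposed. The Hamiltonian is
$$H=J_{\rm nn}\sum_{\langle ij\rangle}\sigma_i\sigma_j+\sum_{i<j}\sigma_i\sigma_j\Big[{\bf e}_i\!\cdot\!{\bf e}_j\,f(r)+({\bf e}_i\!\cdot\!{\bf r})({\bf e}_j\!\cdot\!{\bf r})\frac{f'(r)}r\Big],\qquad f(r)=\int e^{-ur^2/8}\,dM(u),\tag{1}$$
where ${\bf r}={\bf r}_{ij}$. Here $M$ is any nonzero positive measure on $(0,\infty)$ for which $f$ is finite at $r>0$. Dipolar spin ice has $f=Dr_{\rm nn}^3/3r^3$ and $dM\propto u^{1/2}du$.

Let $E_u$ be the energy per site of the second sum when $f=e^{-ur^2/8}$. For general $f$ that energy is $\int E_u\,dM$. This equals the lattice sum when the latter converges absolutely, and the Ewald sum without surface term in the dipolar case.

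The ordered states are $\sigma({\bf R}+{\bf e}_\mu)=\xi_\mu(-1)^{R_z/4}$, with $\xi_3=-\xi_0$ and $\xi_2=-\xi_1$, together with their images under cyclic permutation of the axes. A superscript 0 denotes values in these states.

Write $\langle\cdots\rangle$ for the average over all space group images of a cluster of spins. Pairs fall into types $j$, listed in Table I and labeled by $n=r^2/8$. Let $c_j=\langle\sigma\sigma'\rangle$ and $\Delta_j=c_j-c_j^0$. For even $n$, $c^0=1$ if ${\bf r}\in8\mathbb Z^3$ and $c^0=-1/3$ otherwise. For odd $n$, $c^0=-\frac13(-1)^{r_*/4}$, where $r_*$ is the coordinate divisible by 4. Set
$$\nu=\Delta_1,\quad \alpha=\Delta_4,\quad \beta=\Delta_{4'},\quad \gamma=\Delta_5+\nu/2,\quad \delta=-\Delta_8 .$$
If $Q$ is the sum of $\sigma$ over a tetrahedron, then $\langle Q^2\rangle=12\nu$, so $\nu\ge0$ measures violations of the ice rules. Also $\delta\ge0$, and $\beta\ge0$ because pairs of type $4'$ form triangles.

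**Our main result** is that, for every $u>0$, every $L$ and every configuration,
$$E_u-E_u^0\ \ge\ \kappa(u)(\nu+\beta+\delta)+3(4u-3)e^{-u}\,\nu\,{\bf 1}_{u\ge u_0}.\tag{2}$$
Here $u_0=9/10$, $t=\pi^2/8u$, $t_0=\pi^2/8u_0$, and
$$\kappa(u)=0.4\,e^{-8u}\quad(u\ge u_0),\qquad \kappa(u)=\kappa(u_0)\,(u_0/u)^{5/2}e^{-5(t-t_0)}\quad(u<u_0).$$

The sum $\nu+\beta+\delta$ vanishes only in the ordered states. Indeed, $\delta=0$ gives period 8. Then $\beta=0$ forces each sublattice to carry a pattern $\pm(-1)^{R_a/4}$ for some axis $a$. The ice rules on the two kinds of tetrahedra say that the signs of the sublattices using axis $a$ sum to zero, both with weights 1 and with weights $e_\mu^a$. Two sublattices with the same $e^a_\mu$ therefore use that axis together, with opposite signs, or not at all. Only the twelve states remain.

To prove Eq. (2), put $x=e^{-u}$ and write
$$2(E_u-E^0_u)=\sum_jW_j\Delta_j,\qquad W_j=z_j(g_ju+h_j)x^{n}.\tag{3}$$
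Here $z_j$ is the number of neighbors of type $j$. For a pair with axes ${\bf e},{\bf e}'$, we have $g_j=-({\bf e}\cdot{\bf r})({\bf e}'\cdot{\bf r})/4$, while $h_j={\bf e}\cdot{\bf e}'$ is 3 for even $n$ and $-1$ for odd $n$. We shall also need
$$V_j=\big[(5t_0-\tfrac52)W_j-u\,\partial_uW_j\big]_{u=u_0}.$$

TABLE I. All pair types with $n\le22$, seen from a site of sublattice 0. Equivalent vectors arise by permuting coordinates, by ${\bf r}\to-{\bf r}$ and, for odd $n$, by $r_*\to-r_*$.

| $j$ | ${\bf r}$ | $z_j$ | $g_j$ | $W_j(u_0)$ | $V_j$ |
|---|---|---|---|---|---|
| 1 | (2,2,0) | 6 | 4 | 6.34249 | 24.54084 |
| 3 | (2,−2,4) | 12 | −4 | −3.70974 | −23.26486 |
| 4 | (4,4,0) | 6 | −16 | −1.86894 | −12.50460 |
| 4′ | (4,−4,0) | 6 | 0 | 0.49183 | 3.91194 |
| 5 | (6,−2,0) | 12 | 4 | 0.34660 | 2.58886 |
| 7 | (6,2,4) | 24 | 12 | 0.43190 | 4.12543 |
| 8 | (8,0,0) | 6 | −16 | −0.05107 | −0.52551 |
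| 9 | (6,6,0) | 6 | 36 | 0.05719 | 0.65319 |
| 9′ | (2,2,8) | 12 | −12 | −0.04298 | −0.49594 |
| 11 | (6,−6,4) | 12 | −4 | −0.00277 | −0.03731 |
| 12 | (8,4,4) | 6 | −64 | −0.00668 | −0.09422 |
| 12′ | (8,4,−4) | 12 | −16 | −0.00279 | −0.03876 |
| 12″ | (8,−4,−4) | 6 | 0 | 0.00037 | 0.00556 |
| 13 | (10,2,0) | 12 | 36 | 0.00313 | 0.04695 |
| 13′ | (6,−2,8) | 24 | −12 | −0.00235 | −0.03556 |
| 15 | (10,−2,4) | 24 | 12 | 0.00032 | 0.00540 |
| 16 | (8,8,0) | 6 | −64 | −0.00018 | −0.00323 |
| 16′ | (8,−8,0) | 6 | 0 | 0.00001 | 0.00019 |
| 17 | (10,−6,0) | 12 | 4 | 0.00001 | 0.00013 |
| 17′ | (6,6,8) | 12 | 20 | 0.00005 | 0.00086 |
| 19 | (10,6,4) | 24 | 60 | 0.00005 | 0.00097 |
| 19′ | (2,−2,12) | 12 | −36 | −0.00002 | −0.00031 |
| 20 | (12,4,0) | 12 | −64 | −0.00001 | −0.00021 |
| 20′ | (12,−4,0) | 12 | −16 | 0.00000 | −0.00004 |
| 21 | (10,2,8) | 24 | 20 | 0.00000 | 0.00006 |

We first collect constraints on the correlations. Let $\epsilon_k=\langle\sigma Q\rangle$ for a spin of sublattice 0 and the tetrahedron centered at the relative position shown. Listing its four corners gives
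$$\begin{aligned}
(3,3,-1):\ \epsilon_1&=\Delta_1+\Delta_4+2\Delta_3, &(3,-5,-1):\ \epsilon_2&=\Delta_3+\Delta_{4'}+\Delta_5+\Delta_7,\\
(-5,-5,-1):\ \epsilon_3&=\Delta_4+2\Delta_7+\Delta_9, &(7,-1,-1):\ \epsilon_4&=2\Delta_5+\Delta_8+\Delta_{9'},\\
(7,3,3):\ \epsilon_5&=2\Delta_7+\Delta_{9'}+\Delta_{12}, &(7,-5,3):\ \epsilon_6&=\Delta_7+\Delta_{11}+\Delta_{12'}+\Delta_{13'},\\
(7,7,-1):\ \epsilon_7&=\Delta_9+2\Delta_{13'}+\Delta_{16}, &(-9,3,3):\ \epsilon_8&=\Delta_{9'}+\Delta_{12''}+2\Delta_{15},\\
(-9,-1,-1):\ \epsilon_9&=\Delta_8+\Delta_{9'}+2\Delta_{13}.
\end{aligned}\tag{4}$$
On ice states the first relation is the known equivalence of second and third neighbor exchange [6].

Since $|Q|\le Q^2/2$, each $|\epsilon_k|\le6\nu$. Let $\bar Q$ be the sum of $Q$ over the four adjacent tetrahedra. Then $\langle Q\bar Q\rangle=12(\nu+\epsilon_1)$ and $\langle\bar Q^2\rangle=48\nu+12(\epsilon_1+2\epsilon_2+\epsilon_3)$. From $\langle Q\bar Q\rangle\le4\langle Q^2\rangle$ and $\langle(\bar Q-4Q)^2\rangle\ge0$ we obtain
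$$\epsilon_1\le3\nu,\qquad 2\epsilon_2+\epsilon_3\ge7\epsilon_1-12\nu.\tag{5}$$

Four more inequalities hold:
$$\gamma\ge0,\qquad\alpha\ge-4\nu,\qquad\alpha\le2\beta+2\gamma+20\nu,\qquad\delta\le2\beta+3\gamma+13\nu.\tag{6}$$

(i) The sum of the spins at $(1,1,1)$, $(1,-1,-1)$, $(7,1,-1)$ and $(7,-1,1)$ has mean square $8\gamma$.

(ii) The six neighbors of a spin form three pairs of type 4. Their products sum to at least $-1$ unless all are $-1$. In that case the two tetrahedra of the spin have $Q+Q'=\pm2$. Hence $3c_4\ge-1-\langle Q^2\rangle$.

(iii) Equation (4) gives $\Delta_9=2(\beta+\gamma-\alpha-\nu)+\epsilon_1-2\epsilon_2+\epsilon_3$, and the last three terms total at most $21\nu$. A triangle with sides of types 1, 4 and 9 gives $\nu+\alpha+\Delta_9\ge0$.

(iv) Sum the eight spins at ${\bf R}+{\bf e}_0$ and ${\bf R}+{\bf e}_3$, for ${\bf R}=0,(4,\pm4,0),(8,0,0)$. The mean square is $4(3\nu+2\alpha+2\beta+3\Delta_5-2\delta+\Delta_9+\Delta_{13})$. Insert $\Delta_9$ from (iii) and $\Delta_{13}=\Delta_5+(\epsilon_9-\epsilon_4)/2\le\Delta_5+6\nu$.

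Distant pairs are controlled by $\delta$. Shifting one coordinate of ${\bf r}$ by 8 changes $\Delta$ by at most $\delta$, because $|\sigma\sigma'-\sigma\sigma''|=1-\sigma'\sigma''$. Thus $|\alpha|\le\beta+\delta$ and, by Eq. (4), $|\Delta_3|\le(7\nu+\beta+\delta)/2$. At most $\sum_a|r_a|/6\le\sqrt{2n/3}$ shifts bring any ${\bf r}$ to zero or to type 1, 3, 4 or $4'$. Therefore
$$|\Delta_j|\le N_j\delta+\beta+4\nu,\qquad N_j=1+\sqrt{2n/3}.\tag{7}$$
Counting shifts directly, we may take $N_{12'}=1$, $N_{12''}=2$, and $N_j=3$ for the last eight rows of Table I. For $n\ge23$ we take $N_j=n/4$.

Now subtract $\sum_k\lambda_k\epsilon_k$ from Eq. (3), with
$$\begin{gathered}\lambda_9=\tfrac12W_{13},\quad\lambda_8=\tfrac12W_{15},\quad\lambda_7=\tfrac12(W_{13'}-W_{11}),\quad\lambda_6=W_{11},\quad\lambda_5=W_{12},\\
\lambda_4=W_{9'}-\lambda_5-\lambda_8-\lambda_9,\quad\lambda_3=W_9-\lambda_7,\quad\lambda_2=W_7-2\lambda_3-2\lambda_5-\lambda_6,\quad\lambda_1=\tfrac12(W_3-\lambda_2).\end{gathered}$$
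This removes the types $3,7,9,9',11,12,13,13',15$. Suppose that
$$W_{16}\le0\le\lambda_7,\qquad 0\le2\lambda_3\le\lambda_2\le-W_3/6.\tag{8}$$
The term $(W_{16}-\lambda_7)\Delta_{16}$ is then nonnegative, since $\Delta_{16}\le0$. Equation (5) and $|\epsilon_3|\le6\nu$ give $\sum_{k\le3}\lambda_k\epsilon_k\ge(3\lambda_1+\frac32\lambda_2+6\lambda_3)\nu$. Using Eq. (7) for the distant terms, we find
$$\sum_jW_j\Delta_j\ \ge\ C_\nu\nu+C_\alpha\alpha+C_\beta\beta+C_\gamma\gamma+C_\delta\delta-X(4\nu+\beta+\delta),\tag{9}$$
where
$$\begin{gathered}C_\alpha=W_4-\lambda_1-\lambda_3,\quad C_\beta=W_{4'}-\lambda_2,\quad C_\gamma=W_5-\lambda_2-2\lambda_4,\quad C_\delta=\lambda_4+\lambda_9-W_8,\\
C_\nu=W_1+W_3+\tfrac12\lambda_2+6\lambda_3-6\sum_{k\ge4}|\lambda_k|-\tfrac12C_\gamma,\\
X=|W_{12'}-\lambda_6|+2|W_{12''}-\lambda_8|+\sum_{j\ \text{after}\ 16}N_j|W_j|.\end{gathered}$$
The same derivation applies with $V$ in place of $W$.

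It remains to bound the part of $X$ with $n\ge23$. On a given sublattice, two coordinates of ${\bf r}$ have at most $\sqrt{2n}+1$ values each. The third then has one value for odd $n$ and at most two for even $n$. So a shell has at most $8n$ sites for odd $n$, where $|g|\le4n$, and at most $16n/3$ for even $n$, where $|g|\le6n$.

A shell therefore contributes at most $(n/4)(32n^2u+24n)x^n$. For $V$ there is an extra factor $5t_0-\frac52+nu_0$. At $u_0$ successive bounds have ratio below $0.483$, and the totals are at most $0.00018$ for $W$ and $0.0045$ for $V$.

We can now treat narrow Gaussians, $u\ge u_0$. In this range each $W_j$ has a fixed sign, and $\partial_u\ln|g_ju+h_j|$ lies in $[0,1.54]$. Hence $|W_j/W_i|$ decreases in $u$ whenever $n_j\ge n_i+2$. The ratios $|W_4/W_3|$ and $|W_{9'}/W_8|$ also decrease. An inequality in which one term dominates a sum of later terms need only be checked at $u_0$.

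Let $\bar X\ge X$ be obtained by the triangle inequality and the shell bound above. Then $\bar X(u_0)\le0.0073$. Table I gives
$$|W_{11}|\ge|W_{13'}|,\quad W_9\ge|W_{11}|+|W_{12}|,\quad W_7-4W_9\ge0.46W_7,\quad|W_3|\ge6W_7 .$$
These imply Eq. (8), $\lambda_2\le W_7$ and $\lambda_2-2\lambda_3\ge0.46W_7$. In the same way,
$$C_\beta-X\ge W_{4'}-W_7-\bar X\ge0.1\,W_{4'}=1.8x^4,$$
$$C_\delta-X\ge|W_8|-|W_{9'}|-\tfrac12W_{15}-\bar X\ge0.012\,|W_8|\ge0.8x^8 .$$

Next, $C_\alpha\ge\frac12|W_3|-|W_4|+0.23W_7$. The first two terms have a nonnegative sum for $u\ge1$. On $[u_0,1]$ their sum exceeds $-0.015$, while $0.23W_7>0.05$. Thus $C_\alpha\ge0$.

For $C_\gamma$ we have
$$C_\gamma\ge12x^5\big[(4u-1)-2(12u-1)x^2+(60u+1)x^4\big]-2|W_{11}|-4|W_{12}|.$$
Completing the square in $x^2$ bounds the bracket below by $(8u-4)/5$. The first term is then at least $0.24W_5$, which dominates the other two. Thus $C_\gamma\ge0$.

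By Eq. (6), the coefficient of $\nu$ may now be taken as
$$C_\nu-4C_\alpha-4X\ge(W_1+3W_3-4W_4)-\Big[\tfrac12W_5+W_7+7\sum_{k\ge4}|\lambda_k|+4\bar X\Big].$$
We have $\sum_{k\ge4}|\lambda_k|\le|W_{9'}|+\frac32|W_{11}|+2|W_{12}|+W_{13}+W_{15}$. With this substitution the square bracket is at most $2.7x$, again by checking at $u_0$. The first bracket is $6x[4u-1-Z(u)]$, where
$$Z=6(1+4u)x^2-4(16u-3)x^3,\qquad Z'=4x^2\big[(48u-25)x-(12u-3)\big].$$
Here $Z'<0$, because $e^u\ge eu$ and $eu(12u-3)>48u-25$. So $Z\le Z(u_0)<1.5$, and the coefficient of $\nu$ is at least $6x(4u-3)+0.3x$. This proves Eq. (2) for $u\ge u_0$.

Before passing to wide Gaussians, we apply Eq. (9) to $V$. Now
$$(\lambda_1,\dots,\lambda_9)=(-13.1557,\ 3.0466,\ 0.6523,\ -0.4279,\ -0.0942,\ -0.0373,\ 0.0009,\ 0.0027,\ 0.0235),$$
so Eq. (8) holds. We find $C_\nu>2.99$, $-0.0013<C_\alpha<0$, $C_\beta>0.865$, $C_\gamma>0.398$, $C_\delta>0.121$ and $X<0.0201$. It follows that
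$$\sum_jV_j\Delta_j\ge0.0504\,{\cal D},\qquad{\cal D}=\tfrac{17}4\delta+\tfrac38(\alpha+\beta)+9\nu.\tag{10}$$
To see this, note that the shortfalls in the coefficients of $\delta$ and $\alpha$ are at most $0.114$ and $0.0202$. By Eq. (6) these, and the other terms of $0.0504\,{\cal D}$, cost at most $0.29\beta+0.383\gamma+2.35\nu$. We have $0.84\beta+0.398\gamma+2.9\nu$ available.

For $u<u_0$ we work in reciprocal space, with ${\bf k}\in\mathbb Z^3/L$ in units of $2\pi/a$. Define
$$\psi_\mu({\bf k})=\frac2N\sum_{i\in\mu}\sigma_ie^{-i\pi{\bf k}\cdot{\bf r}_i/4},\qquad\rho({\bf k})=\sum_\mu({\bf k}\cdot{\bf e}_\mu)\psi_\mu({\bf k}).$$
The reciprocal lattice consists of the integer triples whose entries have equal parity. The weights $|\psi|^2=\sum_\mu|\psi_\mu|^2$ sum to 1 over the Brillouin zone. Poisson summation gives
$$3+2E_u=N_0u^{-5/2}F(t),\qquad F(t)=\sum_{\bf k}e^{-tk^2}|\rho({\bf k})|^2,\qquad N_0=\frac{(8\pi)^{3/2}\pi^2}{512}.\tag{11}$$

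Let $G=F-F^0$. Differentiating Eq. (11) shows that
$$\sum_jV_j\Delta_j=t_0N_0u_0^{-5/2}\,[G'(t_0)+5G(t_0)],\qquad t_0N_0u_0^{-5/2}<4.3327.$$
Hence Eq. (10) gives $G'(t_0)+5G(t_0)\ge0.01163\,{\cal D}$. Note that ${\cal D}\ge0$, since $\alpha+\beta\ge0$ by Eq. (17) below.

The first Bragg peak of $\rho$ in an ordered state lies at $k^2=5$, so we expand about that value. Put $s=t-t_0>0$ and
$$\phi(w)=e^{-sw}-1+sw\ge0,\qquad R(w)=e^{-t_0(w+5)}\phi(w).$$
Then
$$e^{5s}G(t)=G(t_0)+s\,[G'(t_0)+5G(t_0)]+\Omega,\tag{12}$$
where $\Omega$ is $\sum_{\bf k}R(k^2-5)|\rho|^2$ minus its ordered value. We shall prove
$$\Omega\ge-0.01163\,s\,{\cal D}.\tag{13}$$
This gives $G(t)\ge e^{-5s}G(t_0)$, and so Eq. (2) for all $u<u_0$.

Write ${\bf k}={\bf P}+\boldsymbol\eta$, with ${\bf P}\in\mathbb Z^3$ and $|\eta_a|\le\frac12$. For fixed $\boldsymbol\eta$, the points ${\bf P}$ fall into four classes: the reciprocal lattice and three classes of ordering vectors. By cubic symmetry it suffices to treat one of the latter,
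$${\bf P}=(m_1+m_2,\ m_1-m_2,\ m_3),\qquad m_1+m_2+m_3\ \text{odd}.$$
Evaluate $\psi$ at $(0,0,1)+\boldsymbol\eta$, and set $A_m=\psi_0-(-1)^m\psi_3$ and $B_m=\psi_1-(-1)^m\psi_2$. Up to a phase,
$$\rho=(2m_1+\eta_x+\eta_y)A_{m_1}+(m_3+\eta_z)A_{m_1+1}+\omega\big[(2m_2+\eta_x-\eta_y)B_{m_2}-(m_3+\eta_z)B_{m_2+1}\big],$$
with $\omega=i^{\,m_1-m_2+m_3-1}=\pm1$.

Let $\hat\rho$ be this expression with $\boldsymbol\eta$, $A_1$ and $B_1$ set to zero. Consider an orbit of ${\bf P}$ under sign changes of the $m_i$, and let $\chi_i$ be the character that detects the sign of $m_i$. The factor $\omega$ transforms as $\chi_1^{m_1}\chi_2^{m_2}\chi_3^{m_3}$. For odd $m_1$, $\hat\rho$ contains only $\chi_3$ and $\chi_1\chi_2$, while $\rho-\hat\rho$ contains only $1,\chi_1,\chi_1\chi_3,\chi_1\chi_2\chi_3$. For even $m_1$, the lists are $\chi_1,\chi_2\chi_3$ and $1,\chi_2,\chi_3$. On each orbit, therefore,
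$$\sum\rho\,\hat\rho^*=\sum|\hat\rho|^2,\qquad\sum|\hat\rho|^2\,{\bf P}=0.\tag{14}$$

Over a full shell of fixed $P^2$, $\sum|\hat\rho|^2=\frac12I_{P^2}(|A_0|^2+|B_0|^2)$. Here $I_{P^2}$ is twice the sum of $4m_1^2$ over the points with $m_1$ even and of $m_3^2$ over those with $m_1$ odd. The shells $P^2=1,2,5,6,9,10,13,14$ have
$$I=0,\ 0,\ 16,\ 32,\ 128,\ 128,\ 144,\ 320 .$$
The remaining shells have $P^2\ge17$ and at most $6P^2$ points, so $I\le24P^4$.

An ordered state has all its weight at $\boldsymbol\eta=0$ with $A_1=B_1=0$. Thus $F^0=\sum I_{P^2}e^{-tP^2}$. As a check on Table I, the real space value $3(5t_0-\frac52)+\sum_jV_jc_j^0$ and the reciprocal space value $t_0N_0u_0^{-5/2}(F^{0\prime}+5F^0)$ at $t_0$ both equal $-0.0501$.

Since $R\ge0$ and $R(0)=0$, we may discard the shells with $P^2\le5$. Fix a shell with $w_0=P^2-5\ge1$, and suppose first that $\eta^2<2/65$. The function
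$$\phi(w)/w^2=s^2\int_0^1(1-v)e^{-svw}\,dv$$
is decreasing and log-convex. Its logarithmic tangent at $w_0$ gives, for $w>0$,
$$R(w)\ge\tilde R(w)=R(w_0)\,(w/w_0)^2e^{-\tau(w-w_0)},\qquad\tau=t_0+\vartheta,\qquad\vartheta=\frac2{w_0}-\frac{\phi'(w_0)}{\phi(w_0)}.$$
Here $0\le\vartheta\le1/w_0$, the upper bound following from the convexity of $\phi$.

On an orbit, $w=k^2-5$ lies between the values $(w_0+\eta^2)(1\pm y)$, where $y=2P\eta/(w_0+\eta^2)<1$. By Eq. (14) and the Cauchy–Schwarz inequality,
$$\sum R|\rho|^2\ge\Big(\sum|\hat\rho|^2\Big)^2\Big/\sum\big(|\hat\rho|^2/\tilde R\big).$$
The weights $|\hat\rho|^2$ give $w$ the mean $w_0+\eta^2$. As $1/\tilde R$ is convex, its mean is at most its average over the two endpoints. Hence
$$\sum R|\rho|^2\ge R(w_0)\sum|\hat\rho|^2\cdot e^{-\tau\eta^2}\Big(1+\frac{\eta^2}{w_0}\Big)^2\frac{1-y^2}{\cosh Y},$$
with $Y=\Theta y-2\,{\rm artanh}\,y$ and $\Theta=\tau(w_0+\eta^2)$.

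If $Y\ge0$, then $Y\le(\Theta-2)y$. If $Y<0$, use ${\rm artanh}\,y\le y(1-y^2)^{-1/3}$ and $\max_{v\ge0}(2v-\Theta v^3)=(32/27\Theta)^{1/2}$ to get $(1-y^2)Y^2\le32y^2/27\Theta$. Since $1/\cosh Y\ge1-Y^2/2$, we obtain
$$\sum R|\rho|^2\ge(1-K\eta^2)R(w_0)\sum|\hat\rho|^2,\qquad K=\tau-\frac2{w_0}+\frac{4P^2}{w_0^2}\Big[1+\max\Big\{\frac{(\Theta-2)_+^2}2,\frac{16}{27\Theta}\Big\}\Big].$$

With $t_0=1.3708$ and $\Theta\le\tau(w_0+1/32)$, this gives $K\le26.7$ for $P^2=9$, $K\le30.8$ for $P^2=10$, and $K\le4P^2$ for $P^2\ge13$. For $P^2=6$ it gives $K\le22+\tau+128/9\tau\le33.8-3.4\vartheta$. In that case $\phi'\le s$ also gives $\phi(1)\le s/(2-\vartheta)$. In all cases $\phi(w_0)\le sw_0$, and so
$$\phi(w_0)\,(K+\tfrac32)\le\tfrac{65}2\,\ell\,s\,w_0,\qquad\ell=\begin{cases}1,&P^2\le10,\\P^2/7,&P^2\ge13.\end{cases}\tag{15}$$

The amplitudes $A_1$ and $B_1$ are controlled by the ice rules. Let $Q_\pm=\sum_\mu\psi_\mu e^{\pm i\pi{\bf k}\cdot{\bf e}_\mu/4}$. These are the Fourier transforms of $Q$ on the two kinds of tetrahedra, so $q^2=|Q_+|^2+|Q_-|^2$ sums to $6\nu$ over the zone.

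Replacing ${\bf k}$ by $(0,0,1)$ in the phases changes each $Q_\pm$ by at most $\frac\pi2\eta|\psi|$. It turns $q^2$ into $2(|A_1|^2+|B_1|^2)$. Using $(b+b')^2\le6b^2+\frac65b'^2$, we get
$$\tfrac12(|A_0|^2+|B_0|^2)=|\psi|^2-\tfrac12(|A_1|^2+|B_1|^2)\ge(1-\tfrac32\eta^2)|\psi|^2-\tfrac32q^2 .$$
With Eq. (15), the contribution of the shell to $\sum R|\rho|^2$ is at least
$$I_{P^2}R(w_0)|\psi|^2-s\,\ell\,w_0I_{P^2}e^{-t_0P^2}\Big[\min(1,\tfrac{65}2\eta^2)\,|\psi|^2+\tfrac32q^2\Big].\tag{16}$$
For $\eta^2\ge2/65$ this expression is nonpositive, so the bound holds there too.

For the fourth class, where ${\bf P}$ is a reciprocal lattice vector, we use only $R\ge0$. Define
$$\Xi({\bf k})=1+\sum_{a<b}\cos\pi k_a\cos\pi k_b,\qquad\text{so that}\qquad\sum_{\rm zone}\Xi\,|\psi|^2=\tfrac32(\alpha+\beta).\tag{17}$$
The function $\Xi$ is multilinear in the cosines, with corner values 0 and 4, so $\Xi\ge0$. In the fourth class $\Xi\ge4-\pi^2\eta^2$, and hence $\min(1,\frac{65}2\eta^2)+\Xi/4\ge1$. Adding $\Xi|\psi|^2/4$ inside the bracket of Eq. (16) makes its sum over shells a valid lower bound in all four classes.

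To sum over the zone we use, for $|\theta|\le\frac12$,
$$\min(1,\tfrac{65}2\theta^2)\le\sin^2\pi\theta+\tfrac{11}{12}\sin^22\pi\theta .$$
The right side is at least 1 when $\sin^2\pi\theta\ge3/11$, which holds for $\theta^2\ge2/65$. For smaller $|\theta|$, its ratio to $\theta^2$ is decreasing in $|\theta|$.

Apply this to the three components of $\boldsymbol\eta$. We have $\sum|\psi|^2\sum_a\sin^2\pi\eta_a=\frac32\delta$. The same sum with $\sin^22\pi\eta_a$ is $\frac32(1-c_{(16,0,0)})$, which is at most $3\delta$ by two shifts. The bracket therefore sums to at most
$$\tfrac{17}4\delta+\tfrac38(\alpha+\beta)+9\nu={\cal D}.$$
The first term of Eq. (16) sums to the ordered value. Finally,
$$\sum_{P^2\ge6}\ell\,w_0I_{P^2}e^{-t_0P^2}\le(8575+2246+713+40+27+24)\times10^{-6}<0.01163,$$
where the last entry covers all $P^2\ge17$. This proves Eq. (13) and completes the proof of Eq. (2).

The consequences for Eq. (1) follow by integration. Exchange adds $3J_{\rm nn}\nu$ to the excess energy per site. Thus
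$$H-H^0\ge\bar\kappa N(\nu+\beta+\delta)\qquad\text{whenever}\qquad J_{\rm nn}\ge-J_*=-\int_{[u_0,\infty)}(4u-3)e^{-u}\,dM,\tag{18}$$
with $\bar\kappa=\int\kappa\,dM>0$. For every such interaction and every $L$, the ground states are exactly the twelve ordered states.

The ice entropy is then lost exponentially fast as $T\to0$. A configuration is fixed by the 16 spins of one cell and by the set of antiparallel pairs of type 8, and each such pair costs at least $2\bar\kappa/3$. So ${\cal Z}(T)=\sum e^{-(H-H^0)/T}\le2^{16}(1+e^{-2\bar\kappa/3T})^{3N}$. The Gibbs variational principle and ${\cal Z}\ge1$ give $S(T)\le2\ln{\cal Z}(2T)$, so
$$S(T)\le32\ln2+6Ne^{-\bar\kappa/3T}.$$

Screened interactions also give long range order at positive temperature once they are cut off at a large distance. Suppose the couplings have a finite first absolute moment, as they do for Yukawa and Gaussian kernels. By Eq. (7), deleting all couplings beyond any sufficiently large radius preserves Eq. (18) with $\bar\kappa/2$. Placing a local excitation in a large box turns this into the Peierls condition, because a cube free of the three kinds of defects agrees with one of the ordered states.

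We then use the Pirogov–Sinai theorem [10]. It applies to a periodic finite range model with finitely many periodic ground states that obeys the Peierls condition. At low $T$, a nonempty set of these ground states gives extremal Gibbs states close to them, and every periodic Gibbs state is a mixture of these. Our twelve states are related by symmetry, so there are exactly twelve such phases.

We turn last to the materials. The nearest neighbor part of the long range term is $D_{\rm nn}=\int(4u-1)e^{-u}dM$. For dipoles $dM\propto u^{1/2}du$, and
$$\int_0^{u_0}(4u-3)u^{1/2}e^{-u}du\le e^{-3/4}\int_0^{u_0}(4u-3)u^{1/2}du<0 .$$
Hence $J_*/D_{\rm nn}>3\Gamma(\frac32)/5\Gamma(\frac32)=3/5$. This covers the model parameters for Dy₂Ti₂O₇, $J_{\rm nn}/D_{\rm nn}\simeq-0.53$ [3], and for Ho₂Ti₂O₇, $J_{\rm nn}/D_{\rm nn}\simeq-0.22$ [11]. The threshold is not sharp, since simulations place the boundary near $-0.91$ [2,3]. Our argument also does not give $T_c$, the order of the transition, or long range order at $T>0$ for interactions without a cutoff.

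In conclusion, the state found numerically in Ref. [3] is the exact ground state for every completely monotone kernel, from arbitrarily short to arbitrarily long range. Such interactions by themselves impose the ice rules in the ground state and select the same twelve configurations from the ice manifold. No change of decay exponent or screening length within this class can alter that choice.
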